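# Prescribing the Ahlfors and Nevanlinna currents of an entire curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** On projective spaces, and on all flag manifolds, we determine exactly which sets occur as the set of Ahlfors currents, or of Nevanlinna currents, of one entire curve. They are the nonempty compact sets of limits of normalized rational curves. Connected sets occur with arbitrarily slow transcendental growth. On every compact homogeneous manifold, we prove that one entire curve generates all Nevanlinna currents by concentric discs, and even all pairs consisting of an Ahlfors current and a Nevanlinna current.

## 1. Introduction

### 1.1 Definitions

Let $X$ be a compact connected complex manifold of positive dimension, with a Hermitian form $\omega$. All currents have bidimension $(1,1)$. For a positive current $B$, put $|B|=\langle B,\omega\rangle$ and $\widehat B=B/|B|$.

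Write $D_r=\{|z|<r\}$, $D=D_1$ and $\mathbb T=\partial D$. For a map $g$ into $X$, holomorphic near $\overline D_r$, write $g^*\omega=|g'|^2dx\,dy$ and set
$$A_g(r)=g_*[D_r],\qquad \ell_g(r)=\int_{|z|=r}|g'|\,|dz|,$$
$$N_g(r)=\int_0^rA_g(t)\frac{dt}t,\qquad \lambda_g(r)=\int_0^r\ell_g(t)\frac{dt}t .$$
The area is $a_g=|A_g|$ and the characteristic is $T_g=|N_g|$. We record currents together with lengths, as pairs $\mathbf A_g=(A_g,\ell_g)$ and $\mathbf N_g=(N_g,\lambda_g)$. A hat on a pair means division by the mass of its current. A *disc* is a map holomorphic near $\overline D$, and we omit the argument $r=1$.

A current $S$ is an *Ahlfors current* if $\widehat{\mathbf A}_{g_n}\to(S,0)$ for some nonconstant discs $g_n$. It is a *Nevanlinna current* if $\widehat{\mathbf N}_{g_n}\to(S,0)$. Thus the usual length–area condition is part of both definitions. These currents form compact sets $\mathcal A(X)$ and $\mathcal N(X)$.

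For a nonconstant entire curve $f$, the discs $f(r_nz)$ with $r_n\to\infty$ define subsets $\operatorname{Ahl}(f)\subset\mathcal A(X)$ and $\operatorname{Nev}(f)\subset\mathcal N(X)$. They are compact by a diagonal argument and nonempty by Ahlfors' lemma [B].

A *rational curve* is a nonconstant holomorphic map $w:\mathbb P^1\to X$. It is *free* if $w^*TX$ is globally generated. Put $[w]=w_*[\mathbb P^1]$ and
$$\mathcal R(X)=\text{the closure of }\{\widehat{[w]}: w\text{ a free rational curve}\}.$$
On a homogeneous manifold every rational curve is free.

### 1.2 Previous results

The following are the strongest results I know. I quote the later literature from memory.

* Huynh and Xie [HX] constructed an entire curve with cohomologically different Ahlfors and Nevanlinna currents, of all Siu types with nonzero singular part.
* Xie [X] generated all Ahlfors and Nevanlinna currents by one curve, under an Oka-type hypothesis, using discs with *moving centres*.
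* Wu and Xie [WX] used concentric discs to obtain all *cohomology classes* of such currents on tori, and all shapes of Siu decomposition on $\mathbb P^1\times E$, with $E$ elliptic.
* Chen, Fornæss and Xie [CFX] proved Sibony's conjecture for *Ahlfors* currents: if discs in $X$ can be approximated by entire curves, then $\operatorname{Ahl}(f)=\mathcal A(X)$ for some $f$.
* Cattalani [C] proved a convexity theorem for Ahlfors currents.

These constructions show that a curve can have many currents. They do not determine which sets of currents occur, and they do not generate all Nevanlinna currents by concentric discs.

### 1.3 New results

**Theorem 1.** Let $X=G/P$ be a flag manifold, for example $\mathbb P^n$, a Grassmannian, or a product of these.

**(a)** $\mathcal A(X)=\mathcal N(X)=\mathcal R(X)$.

**(b)** For a set $K$ of currents, the following are equivalent:

1. $K$ is a nonempty compact subset of $\mathcal R(X)$;
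2. $K=\operatorname{Ahl}(f)$ for some entire curve $f$;
3. $K=\operatorname{Nev}(f)$ for some entire curve $f$;
4. $K=\operatorname{Ahl}(f)=\operatorname{Nev}(f)$ for some transcendental entire curve $f$.

**(c)** Let $\beta(r)\to\infty$ arbitrarily slowly. If $K$ in (b) is connected, the curve in (4) can be chosen with
$$T_f(r)\le\beta(r)\log r\qquad(r\gg1),$$
and with $K$ equal to the set of *all* cluster values of each of $\widehat A_f(r)$ and $\widehat N_f(r)$. Conversely, $T_f(r)=O(\log^2r)$ forces $\operatorname{Nev}(f)$ to be connected.

The implication (1)$\Rightarrow$(4) and part (c) hold on every rationally connected projective manifold.

Thus a curve can have exactly one prescribed current, exactly $k$ prescribed currents, a prescribed Cantor set of currents, or all currents. The growth bound is optimal, because $T_f=O(\log r)$ forces $f$ to be rational.

On $\mathbb P^1\times\mathbb P^1$, the convex set $\mathcal R(X)$ contains every average of normalized horizontal and vertical lines. These averages have varying cohomology classes and all Siu types. The single case $K=\mathcal R(X)$ therefore contains both main theorems of [HX], with optimal growth.

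**Theorem 2.** Let $X$ be any compact homogeneous complex manifold, Kähler or not. Then $\mathcal A(X)=\mathcal N(X)$, and this set is convex. For a residual set of entire curves $f$, in the compact-open topology, the following holds. For every $S,S'\in\mathcal A(X)$ there are radii $r_n\to\infty$ with
$$\widehat{\mathbf A}_f(r_n)\to(S,0)\qquad\text{and}\qquad\widehat{\mathbf N}_f(r_n)\to(S',0).$$
In particular $\operatorname{Nev}(f)=\mathcal N(X)$.

This proves the Nevanlinna form of Sibony's conjecture on homogeneous manifolds. On tori and on $\mathbb P^1\times E$, it replaces the classes and shapes of [WX] by the currents themselves.

**Remark.** Homogeneity cannot be replaced by the approximation hypothesis of [CFX]. The ruled surface of [HX] is Oka and contains an elliptic curve $C_0$ with $C_0^2<0$. Both $C_0$ and a fibre define Nevanlinna currents. A curve contained in $C_0$ cannot generate the fibre. For any other curve, the First Main Theorem gives $S\cdot C_0\ge0$ for all $S\in\operatorname{Nev}(f)$, which excludes $\widehat{[C_0]}$.

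The link between the two kinds of currents needs no hypothesis on $X$. Let $\mathcal N_\infty(X)\subset\mathcal N(X)$ consist of the currents defined by discs with $T_{g_n}\to\infty$.

**Theorem 3.** On every compact Hermitian manifold, $\mathcal A(X)$, $\mathcal N(X)$ and $\mathcal N_\infty(X)$ have the same closed convex hull.

**Borrowed ideas.** The substitution $F(z,z^n)$ comes from the disc theory of Poletsky and Bu–Schachermayer. Campana and Winkelmann [CW] built entire curves by repeatedly smoothing rational curves. Section 2 is in the spirit of Duval [D]. The recursion in Lemma 5.2 is of Rudin–Shapiro type. Section 6 uses the description of rational maps by principal parts, as in work of Segal and Gravesen.

### 1.4 Conventions

A *test form* is a continuous real $(1,1)$-form $\theta$ with $-\omega\le\theta\le\omega$. We write $g^*\theta=\theta(g')\,dx\,dy$. Fix a dense sequence of test forms $\theta_k$ with $\theta_1=\omega$, and put
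$$\|B\|=\sum_k2^{-k}|\langle B,\theta_k\rangle|.$$
On positive currents this norm defines the weak topology, and $\|B\|\le|B|$.

We use Hahn–Banach in the following form. Among positive currents of mass one, if $S$ lies outside a closed convex set $\mathcal C$, then some test form is positive on $S$ and negative on $\mathcal C$. To see this, separate, subtract a multiple of $\omega$, and rescale.

The Haar probability measure on $\mathbb T$ is denoted by $m$.

## 2. Localization, and the proof of Theorem 3

The area of a disc may concentrate near its boundary, where the Nevanlinna weight vanishes. We show that Ahlfors currents can nevertheless be detected in the interior of discs. Put
$$J(g)=\int_D\min\{|g'|^2,(1-|z|^2)^{-2}\}\,dx\,dy .$$

**Lemma 2.1.** There are constants $C,\kappa>0$, depending only on $(X,\omega)$, such that for all discs $g$ and all $t>0$,
$$J(g)\le 4a_g/t+Ce^{\kappa t}\ell_g .$$
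In particular, $\ell_{g_n}/a_{g_n}\to0$ implies $J(g_n)/a_{g_n}\to0$.

*Proof.* Assume $g$ is nonconstant. Its derivative is a holomorphic section of $g^*TX$, and the Chern curvature of $TX$ is bounded. Hence $\Delta\log|g'|\ge-\kappa|g'|^2$ for a uniform $\kappa$.

Let $u\ge0$ solve $-\Delta u=|g'|^2$ with $u|_{\mathbb T}=0$. Then $\log|g'|-\kappa u$ is subharmonic, and so is $q=(|g'|e^{-\kappa u})^{1/2}$. Thus $q$ is dominated by the Poisson integral of $|g'|^{1/2}$. By the Hardy–Littlewood maximal theorem in $L^2$, the function $H(\vartheta)=\sup_{r<1}q(re^{i\vartheta})^2$ satisfies $\int H\,d\vartheta\le C\ell_g$.

On $\{u\le t\}$ we have $|g'|\le e^{\kappa t}H$. Since
$$\int_0^1\min\{M^2,(1-r)^{-2}\}\,dr\le2M,$$
this set contributes at most $2Ce^{\kappa t}\ell_g$ to $J(g)$.

For the remaining set, apply Hardy's inequality to $u_t=\min(u,t)$:
$$t^2\int_{\{u>t\}}\frac{dx\,dy}{(1-|z|)^2}\le4\int_D|\nabla u_t|^2=4\int_Du_t|g'|^2\le4ta_g.\qquad\square$$

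Fix a continuous, radial, nonincreasing function $\chi$, equal to $1$ on $D_{1/2}$ and to $0$ outside $D_{3/4}$.

**Proposition 2.2.** Suppose $S\in\mathcal A(X)$ and $\langle S,\theta\rangle>0$ for a test form $\theta$. Then there are $c>0$ and discs $h_n$ with
$$a_n:=a_{h_n}\to\infty,\qquad\int\chi\,h_n^*\theta\ge c\,a_n. \tag{2.1}$$

*Proof.* Let $dv=(1-|z|^2)^{-2}dx\,dy$. For $b\in D$, put $M_b(z)=(z/2+b)/(1+\bar bz/2)$. Fubini's theorem and the Möbius invariance of $v$ give, for every finite signed measure $\tau$ on $D$,
$$\int_D\Big(\int_D\chi\,M_b^*\tau\Big)dv(b)=c_0\tau(D),\qquad\int_D\tau(M_b(D))\,dv(b)=c_1\tau(D),$$
with constants $c_0,c_1>0$. On $D$ we have $\frac12\le|M_b'|/(1-|M_b|^2)\le1$. Therefore
$$\int_D\Big(\int_D\min\{|(g\circ M_b)'|^2,1\}\,dx\,dy\Big)dv(b)\le4c_1J(g).$$

Choose $c>0$ with $cc_1<c_0\langle S,\theta\rangle$. Suppose that for some $L$ every disc $h$ satisfied
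$$\int\chi\,h^*\theta\le c\,a_h+L\int_D\min\{|h'|^2,1\}.$$
Taking $h=g\circ M_b$ and integrating in $b$ would give
$$c_0\langle A_g,\theta\rangle\le cc_1a_g+4Lc_1J(g).$$
Along discs defining $S$, this contradicts Lemma 2.1. Hence there are discs $h_n$, of areas $a_n$, with
$$\int\chi\,h_n^*\theta>c\,a_n+n\int_D\min\{|h_n'|^2,1\}. \tag{2.2}$$
If $(a_n)$ is unbounded, a subsequence satisfies (2.1).

Otherwise we use Gromov's compactness theorem [H] in its local form. Along a subsequence, there are a holomorphic map $h:D\to X$, finitely many points $z_j\in D$ (repetitions allowed), and rational curves $w_j$ with these properties. The maps $h_n$ converge to $h$ locally uniformly off the $z_j$, and for every test form $\theta'$,
$$h_n^*\theta'\to h^*\theta'+\sum_j\langle[w_j],\theta'\rangle\delta_{z_j}$$
against compactly supported continuous functions.

By (2.2), $h$ is constant. We may assume that $a_n$ converges. If the limit were $0$, there would be no $w_j$, and $h_n'\to0$ uniformly on $\operatorname{supp}\chi$. This contradicts (2.2). So the limit is positive, and (2.2) gives a rational curve $w=w_j$ with $\langle[w],\theta\rangle>0$. The discs $z\mapsto w((4z)^n)$ then satisfy (2.1), with a new constant $c$. $\square$

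**Proof of Theorem 3.** Let $\theta$ be a test form that is negative on $\mathcal A(X)$. Then there is $C$ with $\langle A_g,\theta\rangle\le C\ell_g$ for all discs. Indeed, discs with $\langle A_{g_n},\theta\rangle>n\ell_{g_n}$ would produce an Ahlfors current on which $\theta\ge0$. Integrating over radii gives $\langle N_g,\theta\rangle\le C\lambda_g$, so $\theta\le0$ on $\mathcal N(X)$. By Hahn–Banach,
$$\mathcal N_\infty(X)\subset\mathcal N(X)\subset\overline{\operatorname{conv}}\,\mathcal A(X).$$

Conversely, let $\theta$ be positive on some Ahlfors current, and take $h_n$ as in (2.1). For $|b|\le3/4$ and $0<\rho<1/4$, put $h_{n,b}(z)=h_n(b+\rho z)$. Let $k_\rho(z)=\log^+(\rho/|z|)$. Integration with respect to area in $b$ gives
$$\int\chi(b)\langle N_{h_{n,b}},\theta\rangle\,db=\int(\chi*k_\rho)\,h_n^*\theta .$$
As $\rho\to0$, the function $(\chi*k_\rho)/\int k_\rho$ tends uniformly to $\chi$. For a fixed small $\rho$, the right side is therefore at least $c'a_n$, with $c'>0$. Also
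$$\int\chi(b)\lambda_{h_{n,b}}\,db\le2\pi\rho\int_D|h_n'|\le C\sqrt{a_n}.$$
So for large $n$, one of the discs $g_n=h_{n,b_n}$ satisfies
$$\langle N_{g_n},\theta\rangle-a_n^{1/4}\lambda_{g_n}\ge c''a_n,$$
with $c''>0$ independent of $n$.

Since $T_{g_n}\ge\langle N_{g_n},\theta\rangle$, we get $T_{g_n}\to\infty$ and $\lambda_{g_n}/T_{g_n}\to0$. A cluster value of $\widehat N_{g_n}$ is then an element of $\mathcal N_\infty(X)$ on which $\theta\ge0$. By Hahn–Banach, $\mathcal A(X)\subset\overline{\operatorname{conv}}\,\mathcal N_\infty(X)$. $\square$

## 3. Twisting a disc

Let $F(z,\xi)$ be a holomorphic map into $X$, defined near $(\overline D\times\{0\})\cup(\mathbb T\times\overline D_\rho)$. Put $f=F(\cdot,0)$ and $f_n(z)=F(z,z^n)$. Define the averages
$$\overline{\mathbf A}(s)=\int_{\mathbb T}\mathbf A_{F(\zeta,\cdot)}(s)\,dm(\zeta),\qquad\overline{\mathbf N}(s)=\int_{\mathbb T}\mathbf N_{F(\zeta,\cdot)}(s)\,dm(\zeta).$$
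Both vanish at $s=0$.

**Lemma 3.1.** Suppose that, along a subsequence, $r_n\to r\in(0,1]$ and $s_n:=r_n^n\to s\in[0,\rho]$. Then $f_n$ is defined near $\overline D_{r_n}$ for large $n$, and:

**(a)** $\mathbf N_{f_n}(r_n)\to\mathbf N_f(r)+\overline{\mathbf N}(s)$.

**(b)** $n^{-1}\mathbf A_{f_n}(r_n)\to\overline{\mathbf A}(s)$.

**(c)** If $ns_n^2\to0$, then $A_{f_n}(r_n)\to A_f(r)$ and $\liminf\ell_{f_n}(r_n)\ge\ell_f(r)$.

**(d)** If $s=0$, $\liminf ns_n^2>0$, and $F_\xi(\cdot,0)\not\equiv0$ on $\mathbb T$, then $\ell_{f_n}(r_n)/a_{f_n}(r_n)\to\infty$.

*Proof.* The graphs of $z^n$ over $\overline D_{r_n}$ eventually lie in a fixed compact subset of the domain of $F$. Write $f_n'=V_n+W_n$, where
$$V_n=F_z(z,z^n),\qquad W_n=nz^{n-1}F_\xi(z,z^n).$$
The $V_n$ are uniformly bounded. Pointwise on $D$, we have $V_n\to f'$ and $|W_n|\to0$. All area integrals below are over $D_{r_n}$. Direct integration gives
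$$\int|W_n|=O(s_n),\qquad\int|W_n|^2=O(ns_n^2),\qquad\int|W_n|\log\frac{r_n}{|z|}=O(1/n). \tag{3.1}$$

For a test form $\theta$, put
$$E_n(\tau)=\int_0^{2\pi}\theta(F_\xi)(\tau^{1/n}e^{it},\tau e^{int})\,dt .$$
These functions are uniformly bounded. The curves $(e^{it},e^{int})$ equidistribute in $\mathbb T^2$, so for $0<\tau<s$,
$$E_n(\tau)\to\int_{\mathbb T}\int_0^{2\pi}\theta(F_\xi)(\zeta,\tau e^{it})\,dt\,dm(\zeta).$$
The substitution $\tau=|z|^n$ gives
$$\frac1n\int\theta(W_n)=\int_0^{s_n}E_n(\tau)\,\tau\,d\tau,\qquad\int\theta(W_n)\log\frac{r_n}{|z|}=\int_0^{s_n}E_n(\tau)\log\frac{s_n}\tau\,\tau\,d\tau .$$
Dominated convergence applies to these integrals and to those of $\theta(V_n)$. The mixed terms are controlled by (3.1). This proves the assertions about currents in (a), (b) and (c).

Next, $\lambda_{f_n}(r_n)=\int|V_n+W_n|/|z|$. The difference $|V_n|+|W_n|-|V_n+W_n|$ lies between $0$ and $2\min(|V_n|,|W_n|)$, so its contribution tends to $0$. The same substitution, applied to $\int|W_n|/|z|$, completes (a).

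We also have
$$\ell_{f_n}(r_n)=ns_n\int_0^{2\pi}|F_\xi(r_ne^{it},s_ne^{int})|\,dt+O(1),$$
which completes (b). In case (d), $r=1$ and $ns_n\to\infty$. The length is then at least a positive constant times $ns_n$, while the area is $O(ns_n^2)$. This proves (d). In case (c), the boundary curves converge uniformly, and length is lower semicontinuous. $\square$

## 4. Proof of Theorem 2

Let a connected complex Lie group $G$ act holomorphically and transitively on $X$, and fix $x_0\in X$. We use two consequences of Grauert's Oka principle [F]:

* Every disc in $X$ has the form $\gamma(z)x_0$ for a disc $\gamma$ in $G$, and the lift of the centre can be prescribed.
* Every disc in $X$ is a uniform limit of entire curves on a neighbourhood of $\overline D$.

**Lemma 4.1.** Let $\gamma,\Gamma_1,\dots,\Gamma_p$ be discs in $G$ with $\Gamma_j(0)=e$. Let $I_1,\dots,I_p\subset\mathbb T$ be disjoint arcs, and let $E\subset\mathbb T$ be finite. There are discs $\gamma^*$ in $G$, equal to $\gamma$ on $E$, for which the following hold simultaneously with arbitrary precision:

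* $\gamma^*$ approximates $\gamma$ on $\overline D_{1/2}$;
* $\mathbf N_{\gamma^*x_0}$ approximates $\mathbf N_{\gamma x_0}+\sum_j\int_{I_j}\mathbf N_{\gamma(\zeta)\Gamma_jx_0}\,dm(\zeta)$;
* a positive multiple of $\mathbf A_{\gamma^*x_0}$ approximates $\sum_j\int_{I_j}\mathbf A_{\gamma(\zeta)\Gamma_jx_0}\,dm(\zeta)$.

*Proof.* Choose functions $\psi_j$ holomorphic near $\overline D$, vanishing on $E$, with $|\psi_j|\le1$ on $\overline D$ and $|\psi_j|$ close to $1_{I_j}$ in $L^1(\mathbb T)$. To obtain them, exponentiate a polynomial whose real part on $\mathbb T$ is a high Fejér mean of $-L\,1_{\mathbb T\setminus I_j}$, with $L$ large. Then multiply by $\prod_{\zeta\in E}(z-\zeta)/(z-(1+\delta)\zeta)$, with $\delta>0$ small.

Put
$$F(z,\xi)=\gamma(z)\,\Gamma_1(\psi_1(z)\xi)\cdots\Gamma_p(\psi_p(z)\xi)\,x_0 .$$
The two pairs of the disc $F(\zeta,\cdot)$ depend continuously on $(\zeta,\psi_1(\zeta),\dots,\psi_p(\zeta))\in\mathbb T\times\overline D^p$. They vanish if all $\psi_j(\zeta)$ vanish. They equal the pairs of $\gamma(\zeta)\Gamma_jx_0$ if $|\psi_j(\zeta)|=1$ and the other $\psi_i(\zeta)$ vanish. Their averages therefore approximate the stated sums.

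Take $\gamma^*(z)=\gamma(z)\prod_j\Gamma_j(\psi_j(z)z^n)$ with $n$ large, and apply Lemma 3.1(a),(b) with $r_n=1$. $\square$

Let $\mathcal C$ be the common closed convex hull in Theorem 3.

**Lemma 4.2.** Given a disc $f$ and $S,S'\in\mathcal C$, there are discs $g$ arbitrarily close to $f$ on $\overline D_{1/2}$, with $\widehat{\mathbf A}_g$ and $\widehat{\mathbf N}_g$ arbitrarily close to $(S,0)$ and $(S',0)$ respectively.

*Proof.* By Theorem 3 we may assume that
$$S=\sum_{j\in J}c_jS_j,\qquad S'=\sum_{j\in J'}c_jS_j$$
are finite convex combinations, with $J\cap J'=\varnothing$. Here $S_j\in\mathcal A(X)$ for $j\in J$, and $S_j\in\mathcal N_\infty(X)$ for $j\in J'$.

Let $(g_{j,k})_k$ be discs defining $S_j$. Pass to subsequences so that their centres converge. Composing with automorphisms that tend to the identity does not change the normalized limits. We may thus assume that the centres are independent of $k$, and write
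$$g_{j,k}=b_j\Gamma_{j,k}x_0,\qquad b_j\in G,\quad\Gamma_{j,k}(0)=e .$$

Write $f=\gamma x_0$ and choose distinct points $\zeta_j\in\mathbb T$. We can arrange $\gamma(\zeta_j)=b_j$ by a change that is arbitrarily small on $\overline D_{1/2}$. Indeed, products of one-parameter subgroups give entire maps $e_j:\mathbb C\to G$ with $e_j(0)=e$ and $e_j(1)=\gamma(\zeta_j)^{-1}b_j$. Replace $\gamma$ by $\gamma\prod_je_j(p_j)$, where $p_j$ is the Lagrange polynomial with $p_j(\zeta_i)=\delta_{ij}$, multiplied by a high power of $z/\zeta_j$. Now fix $\gamma$.

*The Nevanlinna current.* Put $L_k=\min_{j\in J'}T_{g_{j,k}}^{1/2}$, which tends to infinity. For $j\in J'$, let $I_{j,k}$ be the arc centred at $\zeta_j$ of measure $c_jL_k/T_{g_{j,k}}$. These arcs shrink to points, so $\gamma(\zeta)b_j^{-1}\to e$ uniformly on them. Hence
$$\frac1{L_k}\Big(\mathbf N_{\gamma x_0}+\sum_{j\in J'}\int_{I_{j,k}}\mathbf N_{\gamma(\zeta)\Gamma_{j,k}x_0}\,dm\Big)\to(S',0).$$
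Apply Lemma 4.1 with $k$ large and $E=\{\zeta_j:j\in J\}$. We obtain $\gamma^*$ with $\widehat{\mathbf N}_{\gamma^*x_0}$ close to $(S',0)$ and $\gamma^*(\zeta_j)=b_j$ for $j\in J$. Fix $\gamma^*$.

*The Ahlfors current.* For $j\in J$, let $I_{j,k}$ be the arc centred at $\zeta_j$ of measure $c_j\tau_k/a_{g_{j,k}}$. Choose $\tau_k>0$ so small that
$$m(I_{j,k})\,(1+T_{g_{j,k}}+\lambda_{g_{j,k}})\to0 .$$
Consider Lemma 4.1 for $\gamma^*$ and these arcs. The added Nevanlinna pair tends to $0$, while the Ahlfors sum divided by $\tau_k$ tends to $(S,0)$. A large $k$ gives the required disc. $\square$

Take a countable dense set of pairs $(S,S')\in\mathcal C^2$. For each such pair and each integer $k\ge1$, consider the nonconstant entire curves $f$ having a radius $r>k$ at which $\widehat{\mathbf A}_f(r)$ and $\widehat{\mathbf N}_f(r)$ are at distance less than $1/k$ from $(S,0)$ and $(S',0)$.

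This set is open. It is also dense: given an entire curve $f_0$, apply Lemma 4.2 to $f_0(Rz)$ with $R$ large, approximate the resulting disc by an entire curve, and rescale.

The space of entire curves is completely metrizable. By Baire's theorem these sets have a dense $G_\delta$ intersection, and each of its members realizes every pair in $\mathcal C^2$. In particular $\mathcal C\subset\mathcal A(X)\cap\mathcal N(X)$, so $\mathcal A(X)=\mathcal N(X)=\mathcal C$. $\square$

## 5. Realizing a prescribed set

In this section $X$ is a rationally connected projective manifold, and $K\subset\mathcal R(X)$ is nonempty and compact.

### 5.1 Gluing rational curves

We use two standard results of Kollár, Miyaoka and Mori [K, IV.3.9 and II.7.6].

**(R1)** For any $x,y\in X$, there is a free curve $c$ with $c(0)=x$ and $c(\infty)=y$.

**(R2)** If $u,v$ are free and $u(\infty)=v(0)$, there are free curves $w_n$ with $w_n(\infty)=v(\infty)$, such that $w_n\to u$ locally uniformly on $\mathbb C$ and $[w_n]\to[u]+[v]$.

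Statement (R2) is the smoothing of a two-component tree of free curves, keeping one smooth point fixed. The smooth fibres are parametrized using sections through $0,1$ on the first component and through $\infty$ on the second.

Fix $x_0\in X$. Call a free curve $v$ a *loop* if $v(0)=v(\infty)=x_0$.

**Lemma 5.1.**

**(a)** Given a free curve $u$ and $S\in\mathcal R(X)$, there are free curves $w_n\to u$, locally uniformly on $\mathbb C$, with $\widehat{[w_n]}\to S$ and $|[w_n]|\to\infty$.

**(b)** $\mathcal R(X)$ is convex.

**(c)** Normalized currents of loops are dense in $\mathcal R(X)$.

*Proof.* For free curves $u,v$, join $u(\infty)$ to $v(0)$ by a free curve $c$. Applying (R2) twice to $u(z^p)$, $c$, $v(z^q)$ gives free curves that approximate $u(z^p)$ on compact sets, with currents close to $p[u]+[c]+q[v]$. Taking $p=1$ and $q\to\infty$ proves (a). Letting $p,q\to\infty$ with a prescribed limiting ratio proves (b).

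For (c), glue $v(z^q)$, with $q$ large, to a fixed free curve from $v(\infty)$ to $x_0$. Then precompose with $z+1/z$. $\square$

### 5.2 Changing the current without creating other limits

Call a pair $(B,l)$, with $B\ne0$, *$\varepsilon$-safe* if
$$\operatorname{dist}(\widehat B,K)<\varepsilon+l/|B|.$$
Equivalently, $\|B-|B|S\|<\varepsilon|B|+l$ for some $S\in K$. This condition is open, invariant under scaling, and preserved by increasing $l$.

Call a pair *long* if $l\ge2|B|$. Since $\|B-|B|S\|\le2|B|$, a long pair with $B\neq0$ is safe, and the sum of a safe pair and a long pair is safe.

A map $f$ is *$\varepsilon$-safe at $r$* if both $\mathbf A_f(r)$ and $\mathbf N_f(r)$ are $\varepsilon$-safe.

**Lemma 5.2.** Let $w$ be a rational curve that is $\varepsilon$-safe on $[1/2,1]$ and satisfies $\operatorname{dist}(\widehat{[w]},K)<\varepsilon$. There are rational functions $\phi$, arbitrarily close to the identity on $\overline D_{3/4}$, such that $w\circ\phi$ is $\varepsilon$-safe on $[1/2,\infty)$.

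The proof makes the boundary values of $\phi$ perform a random walk on the sphere. Small steps add much more length than area. Once the walk is equidistributed, further growth covers the curve $w$ almost uniformly.

*Proof.* For $x\in\mathbb P^1$, let $\rho_x$ be a rotation of the sphere taking $0$ to $x$, and put $w_x=w\circ\rho_x$. The pairs of $w_x$ do not depend on the choice of $\rho_x$. In a coordinate ball, Stokes' formula bounds the area of a holomorphic disc by a constant times its diameter times its boundary length. Hence there is $\eta\in(0,1)$ with
$$\ell_{w_x}(t)\ge3a_{w_x}(t)\qquad(x\in\mathbb P^1,\ 0<t\le\eta). \tag{5.1}$$

Let $\phi=P/Q$ have degree $d\ge1$, with $P,Q$ coprime. Put $P^*(z)=z^d\overline{P(1/\bar z)}$, define $Q^*$ likewise, and set
$$\Phi(z,\xi)=\frac{P(z)+\eta\xi Q^*(z)}{Q(z)-\eta\xi P^*(z)},\qquad\phi_n(z)=\Phi(z,z^n).$$
For $\zeta\in\mathbb T$, the matrix $\left(\begin{smallmatrix}\bar Q&P\\-\bar P&Q\end{smallmatrix}\right)(\zeta)$ is a positive multiple of a unitary matrix. It follows that $\Phi$ is a holomorphic map to $\mathbb P^1$ near $(\overline D\times\{0\})\cup(\mathbb T\times\mathbb C)$, and that
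$$\Phi(\zeta,\xi)=\rho_{\phi(\zeta)}(\eta\xi)$$
for a suitable choice of the rotation. Moreover $\deg\phi_n\le n+d$, and $\phi_n\to\phi$ locally uniformly on $D$.

Apply Section 3 to $F=w\circ\Phi$, so that $f=w\circ\phi$ and $f_n=w\circ\phi_n$. With $\nu=\phi_*m$,
$$\overline{\mathbf A}(s)=\int\mathbf A_{w_x}(\eta s)\,d\nu(x),\qquad\overline{\mathbf N}(s)=\int\mathbf N_{w_x}(\eta s)\,d\nu(x).$$
By (5.1), for $s\le1$ both pairs have length at least three times their mass. Also $F_\xi(\zeta,0)\ne0$ for all but finitely many $\zeta\in\mathbb T$.

**Step 1. If $f$ is safe on $[1/2,1]$, then so is $f_n$ for all large $n$.**

Otherwise, take unsafe radii $r_n\in[1/2,1]$ along a subsequence. We may assume that $r_n\to r$, that $s_n=r_n^n\to s\le1$, and that $ns_n^2$ converges in $[0,\infty]$.

By Lemma 3.1(a), the Nevanlinna pairs converge to a safe pair plus a long pair. So they are eventually safe.

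If $s>0$, the Ahlfors pairs are eventually long by Lemma 3.1(b). If $s=0$ and $\lim ns_n^2>0$, they are eventually long by (d). If $ns_n^2\to0$, they are eventually safe by (c). Each case gives a contradiction.

**Step 2. Iteration.**

Start with $\phi^{(0)}(z)=z$ and put $\phi^{(j+1)}=(\phi^{(j)})_{n_j}$. Choose each $n_j$ so large that safety on $[1/2,1]$ persists and the total change on $\overline D_{3/4}$ is as small as desired. We impose two further requirements on the $n_j$.

First, by Lemma 3.1(a) and (5.1), we can make $\lambda_f(1)-2T_f(1)$ increase at each step by at least $\frac12\min_xT_{w_x}(\eta)>0$.

Second, let $\nu_j=\phi^{(j)}_*m$. Let $M$ be the operator that averages a function over circles of spherical radius $\alpha=2\arctan\eta$. Equidistribution of $(\zeta,\zeta^n)$ shows that $\nu_{j+1}(Y)\to\nu_j(MY)$ as $n_j\to\infty$, for each continuous $Y$. On spherical harmonics of degree $k\ge1$, the operator $M$ is multiplication by the Legendre value $P_k(\cos\alpha)\in(-1,1)$. A diagonal choice of the $n_j$ ensures that
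$$\nu_{j+1}(Y)=P_k(\cos\alpha)\,\nu_j(Y)+o(1)\qquad(j\to\infty)$$
for every such harmonic $Y$. Thus $\nu_j(Y)\to0$, and $\nu_j$ converges weakly to the round probability measure. The convergence is uniform on spherical caps, since caps form a compact family and their boundaries have round measure zero.

The current $\overline A(s)$ is the push-forward by $w$ of $[\mathbb P^1]$ with the weight $y\mapsto\nu(\rho_y(D_{\eta s}))$. For $\nu=\nu_j$, this weight divided by the round measure of the cap tends to $1$, uniformly in $y$ and in $s\ge1$.

Choose $S\in K$ and $\varepsilon'$ with $\|\widehat{[w]}-S\|<\varepsilon'<\varepsilon$. For $j$ large, $\phi=\phi^{(j)}$ and $f=w\circ\phi$ satisfy
$$\mathbf N_f(1)\text{ is long},\qquad\big\|\overline A(s)-|\overline A(s)|\,S\big\|\le\varepsilon'|\overline A(s)|\quad(s\ge1). \tag{5.2}$$
Fix this $\phi$.

**Step 3. For this $\phi$ and all large $n$, the map $f_n$ is also safe on $[1,\infty)$.**

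Otherwise, take unsafe radii $r_n\ge1$ along a subsequence, with $s_n=r_n^n\to s\in[1,\infty]$.

Suppose $s<\infty$. Then $n^{-1}\mathbf A_{f_n}(r_n)\to\overline{\mathbf A}(s)$, which is safe by (5.2). The Nevanlinna pairs converge to
$$\big(\mathbf N_f(1)+\overline{\mathbf N}(1)\big)+\int_1^s\overline{\mathbf A}(t)\,\frac{dt}t .$$
The first summand is long and has nonzero mass. The second is zero or safe, by (5.2). So both limits are safe, a contradiction.

Suppose $s=\infty$, and fix $t\ge1$. For every $r\ge t^{1/n}$,
$$n^{-1}A_{f_n}(t^{1/n})\le n^{-1}A_{f_n}(r)\le(1+d/n)[w]. \tag{5.3}$$
The left side tends to $\overline A(t)$, and $\overline A(t)\to[w]$ as $t\to\infty$. Hence $A_{f_n}(r_n)/n\to[w]$.

Now integrate (5.3) against $n\,dr/r$ from $t^{1/n}$ to $r_n$. The current $N_{f_n}(t^{1/n})$ stays bounded by Lemma 3.1(a), so the same argument gives $N_{f_n}(r_n)/\log s_n\to[w]$. Both normalized currents thus tend to $\widehat{[w]}$, and both pairs are eventually safe. This is again a contradiction.

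By Steps 1 and 3, $\phi_n$ has the required properties for large $n$. $\square$

### 5.3 Arbitrary compact sets: (1)$\Rightarrow$(4)

Choose a sequence $S_k\in K$ whose cluster set is $K$. We construct free curves $u_k$ and radii $R_k$, with $R_{k+1}>2R_k$, satisfying the following conditions.

**(I)** For $i\le k$, both $\widehat{\mathbf A}_{u_k}(R_i)$ and $\widehat{\mathbf N}_{u_k}(R_i)$ are at distance less than $1/i$ from $(S_i,0)$, and $a_{u_k}(R_i)>i$.

**(II)** The curve $u_k$ is $1/i$-safe on $[R_i,R_{i+1}]$ for $i<k$, and $1/k$-safe on $[R_k,\infty)$.

For any rational curve $u$, both normalized pairs tend to $(\widehat{[u]},0)$ as $r\to\infty$. We can therefore start with a free curve $u_1$ of mass greater than $1$ whose normalized current is close to $S_1$, and a large $R_1$.

Given $u_k$, Lemma 5.1(a) provides a free curve $w$, arbitrarily close to $u_k$ on $\overline D_{3R_k}$, with
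$$|[w]|>k+1,\qquad\|\widehat{[w]}-S_{k+1}\|<1/(k+1).$$
If the approximation is close enough, $w$ is $1/k$-safe on $[R_k,2R_k]$.

Lemma 5.2, rescaled by $2R_k$, gives a free curve $u_{k+1}=w\circ\phi$. It is $1/k$-safe on $[R_k,\infty)$ and arbitrarily close to $u_k$ on $\overline D_{3R_k/2}$. The earlier conditions concern a compact set of radii in $[R_1,R_k]$, so they persist. Since $\widehat{[u_{k+1}]}=\widehat{[w]}$, a large $R_{k+1}$ completes the induction.

Take the successive errors summable. Then $u_k$ converges locally uniformly to an entire curve $f$. It is transcendental because $a_f(R_i)\ge i$. Condition (I) gives $K\subset\operatorname{Ahl}(f)\cap\operatorname{Nev}(f)$. For $r\in[R_i,R_{i+1}]$, condition (II) gives
$$\operatorname{dist}(\widehat A_f(r),K)\le\frac1i+\frac{\ell_f(r)}{a_f(r)},\qquad\operatorname{dist}(\widehat N_f(r),K)\le\frac1i+\frac{\lambda_f(r)}{T_f(r)} .$$
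Hence $\operatorname{Ahl}(f)=\operatorname{Nev}(f)=K$. $\square$

### 5.4 Connected sets and slow growth: part (c)

Let $K$ be connected. Using finer and finer chains in $K$, choose $S_j\in K$ with cluster set $K$ and $\|S_{j+1}-S_j\|\to0$. Choose loops $c_j$ with $\|\widehat{[c_j]}-S_j\|<1/j$.

Form a sequence $v_1,v_2,\dots$ by listing $c_1$ exactly $m_1$ times, then $c_2$ exactly $m_2$ times, and so on, where
$$m_j|[c_j]|\ge j\Big(1+|[c_{j+1}]|+\sum_{i<j}m_i|[c_i]|\Big).$$
Put $B_k=\sum_{i\le k}[v_i]$. At the end of block $j$, the current $\widehat B_k$ is within $O(1/j)$ of $S_j$. During the next block it moves along a segment towards $\widehat{[c_{j+1}]}$. Consequently
$$|B_k|\to\infty,\qquad|B_{k+1}|/|B_k|\to1,\qquad\text{the cluster set of }\widehat B_k\text{ is }K. \tag{5.4}$$

Start with $u_1=v_1$. Suppose $u_k$ is free, with $u_k(\infty)=x_0$ and $\|[u_k]-B_k\|<1$. With $R_0=2$, choose $R_k\ge R_{k-1}^k$ so large that
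$$\|A_{u_k}(R_k)-B_k\|<1,\qquad\beta(r)\ge2|B_k|\quad(r\ge R_k).$$
Glue $v_{k+1}$ to $u_k$ by (R2) to obtain $u_{k+1}$. Do this so closely that $\|[u_{k+1}]-B_{k+1}\|<1$, that the inequalities at $R_1,\dots,R_k$ persist, and that the change on $\overline D_{2R_k}$ is less than $2^{-k}$.

The limit $f$ satisfies $\|A_f(R_k)-B_k\|\le1$ for all $k$, so it is transcendental. Since $A_f(t)$ increases with $t$, (5.4) gives
$$A_f(t)=B_k+o(|B_k|)\quad\text{uniformly for }t\in[R_{k-1},R_{k+1}].$$
Since $\log R_{k-1}\le k^{-1}\log R_k$, integration gives
$$N_f(r)=\big(B_k+o(|B_k|)\big)\log r\quad\text{uniformly for }r\in[R_k,R_{k+1}].$$
So both full cluster sets equal $K$, and $T_f(r)\le\beta(r)\log r$ for large $r$.

It remains to check the length conditions. For any entire curve, Cauchy–Schwarz gives
$$\int_r^{r'}\ell_f(t)\,\frac{dt}t\le\big(2\pi a_f(r')\log(r'/r)\big)^{1/2}. \tag{5.5}$$
For our curve this implies $\lambda_f(r)/T_f(r)\to0$. It also gives a radius in each $[R_k,2R_k]$ at which $\ell_f=O(|B_k|^{1/2})=o(a_f)$. Hence $\operatorname{Ahl}(f)=\operatorname{Nev}(f)=K$.

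For the converse, suppose $T_f(r)=O(\log^2r)$. From $a_f(r)\log r\le T_f(r^2)$ we get $a_f(r)=O(\log r)$. If $a_f$ is unbounded, (5.5) gives $\lambda_f=O(\log r)=o(T_f)$. If $a_f$ is bounded, it gives $\lambda_f=O(\sqrt{\log r})=o(T_f)$. In both cases $\operatorname{Nev}(f)$ is the full cluster set of the continuous path $\widehat N_f(r)$ in a compact metric space. It is therefore connected. $\square$

## 6. Ahlfors currents on flag manifolds are limits of rational curves

Let $X=G/P$, with $G$ semisimple and simply connected. We recall the standard description of the big Bruhat cell.

Embed $X\subset\mathbb P(V)$ as the orbit of a highest weight line $x_0=[v_0]$. Let $\sigma\in V^*$ be the coordinate along $v_0$, and let $U$ be the unipotent radical of the opposite parabolic subgroup. Then $\sigma$ is $U$-invariant, and $u\mapsto ux_0$ is an isomorphism of affine varieties from $U$ onto $X\cap\{\sigma\ne0\}$. In suitable coordinates $U\simeq\mathbb C^{\dim X}$, the group operations are polynomial and
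$$(pq)_j=p_j+q_j+P_j(p_1,\dots,p_{j-1},q_1,\dots,q_{j-1}). \tag{6.1}$$
For projective space, $U$ is simply the translation group of an affine chart.

A maximal compact subgroup $H\subset G$ acts transitively on $X$. Give $V$ an $H$-invariant Hermitian norm with $|v_0|=|\sigma|=1$. Changing $\omega$ only renormalizes the currents under discussion. We may therefore take $\omega$ to be the Fubini–Study form for which area equals degree.

Put $\psi([v])=\log(|v|/|\sigma(v)|)\ge0$. Then $\psi\in L^4(X)$ and $\psi(ux_0)=\log|uv_0|$. The averages of $\psi(kx)$ and $\psi(kx)^4$ over $k\in H$ are finite and independent of $x$. By the Poincaré–Lelong formula, for any disc $h$ and any $t<1$, the average number of zeros of $\sigma(kh)$ in $D_t$ is $a_h(t)$.

**Proposition 6.1.** $\mathcal A(X)\subset\mathcal R(X)$.

*Proof.* By Lemma 5.1(b) and Hahn–Banach, it suffices to show that a test form $\theta$ which is positive on some Ahlfors current is positive on some rational curve.

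Take $h_n$ and $a_n$ from Proposition 2.2. Along a subsequence,
$$h_n^*\omega/a_n\to\mu,\qquad h_n^*\theta/a_n\to\nu$$
as measures on $\overline D$, and $\int\chi\,d\nu>0$. Since $\chi$ is radial and nonincreasing, there is $r<1$ with $\nu(D_r)>0$ and $\mu(\partial D_r)=0$. Fix $\varepsilon>0$, and choose $r<r_1<r_2<1$ with $\mu(\overline D_{r_2}\setminus D_r)<\varepsilon$.

*A good annulus.* By averaging over $H$, choose $k_n\in H$ such that $g_n=k_nh_n$ satisfies
$$\#\{\text{zeros of }\sigma(g_n)\text{ in }D_{r_2}\}+\int_D\psi(g_n)^4\le a_{h_n}(r_2)+O(1), \tag{6.2}$$
where zeros are counted with multiplicity.

The region $r_1<|z|<r_2$ then contains a concentric annulus with no zeros, whose width is at least a positive constant times $1/a_n$. On this annulus $g_n=u_nx_0$, with $u_n$ holomorphic and $U$-valued, and $\psi(g_n)^4$ is subharmonic. On the middle half of the annulus, the mean value inequality and (6.2) give $\psi(g_n)^4=O(a_n^3)$. The coordinates of $u$ are polynomials in $uv_0$, so $|u_n|\le e^{o(a_n)}$ there.

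*Factorization.* On this smaller annulus, write $u_n=p_nq_n$. Here $p_n$ and $q_n$ are $U$-valued, $p_n$ extends holomorphically to the inside, and $q_n$ extends holomorphically to the outside, including $\infty$. By (6.1), such a factorization is obtained by Laurent splitting, one coordinate at a time.

To estimate the factors, halve the annulus at each of these finitely many steps. Cauchy's formula then loses only a factor $O(a_n)$ per step, and the $P_j$ are fixed polynomials. By the maximum principle,
$$|p_n|\le e^{o(a_n)}\quad\text{on }\overline D_{r_1}.$$

Let $\tilde p_n$ be the coordinatewise Taylor polynomial of $p_n$ of degree $\lfloor\varepsilon a_n\rfloor$. For fixed $r'\in(r,r_1)$,
$$|\tilde p_n-p_n|\le e^{o(a_n)}(r'/r_1)^{\varepsilon a_n}\quad\text{on }\overline D_{r'}.$$
The group operations are polynomial, so $\gamma_n:=\tilde p_np_n^{-1}$ tends to $e$ uniformly on $\overline D_{r'}$. Hence it tends to $e$ in $C^1(\overline D_r)$.

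*The rational curve.* Define $w_n=\gamma_ng_n$ on the inside and $w_n=\tilde p_nq_nx_0$ on the outside. The two definitions agree on the annulus. The vector $\tilde p_nq_nv_0$ has a pole of order at most $C\varepsilon a_n$ at infinity, where $C$ depends only on the embedded variety $X$ and the coordinates on $U$. So $w_n$ extends to $\mathbb P^1$, and it meets $\{\sigma=0\}$ at infinity with at most that multiplicity.

Since $\sigma$ is $U$-invariant, the other intersections of $w_n$ with $\{\sigma=0\}$ are those of $g_n$ on the inside, with the same multiplicities. By (6.2),
$$|[w_n]|\le\big(\mu(D_r)+(C+1)\varepsilon+o(1)\big)a_n .$$

Put $\tilde w_n=k_n^{-1}w_n$, which has the same area. On $\overline D_r$ it equals $(k_n^{-1}\gamma_nk_n)h_n$. Since $H$ is compact, $k_n^{-1}\gamma_nk_n\to e$ in $C^1$. For each test form $\theta'$, we therefore have
$$|\theta'(\tilde w_n')-\theta'(h_n')|\le o(1)\,(1+|h_n'|^2)\quad\text{on }D_r .$$
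Taking $\theta'=\omega$ shows that the area of $\tilde w_n$ outside $D_r$ is at most $((C+1)\varepsilon+o(1))a_n$. Taking $\theta'=\theta$ then gives
$$\langle[\tilde w_n],\theta\rangle\ge\big(\nu(D_r)-(C+1)\varepsilon-o(1)\big)a_n .$$
This is positive when $\varepsilon$ is small and $n$ is large. $\square$

**End of the proof of Theorem 1.** Every normalized rational curve is an Ahlfors current, so $\mathcal R(X)\subset\mathcal A(X)$. Proposition 6.1 and Theorem 2 now give (a).

In (b), each of (2) and (3) implies (1) by (a), and (4) implies both (2) and (3). Flag manifolds are rationally connected, so Section 5.3 gives (1)$\Rightarrow$(4). Section 5.4 gives (c). $\square$
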